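\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{{\bf i}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A short construction of the Pontrjagin-Hopf invariants\\ for Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auckly and Kapitanski extended Pontrjagin's homotopy invariants to maps of finite Faddeev energy, and to $W^{1,3}$ maps, from a closed $3$-manifold or $\R^3$ to $S^2$. They showed that the extended invariants take the same values as on smooth maps. We give a short, self-contained proof of their theorem. The main analytic step is reduced to the product rule by means of the contact structure of $S^3$.
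\end{abstract}

\section{Introduction}

To minimize an energy in a homotopy class, one needs homotopy invariants that make sense for all maps of finite energy. In the Faddeev model the fields are maps $\vp$ from a $3$-manifold to $S^2$, the energy is
\[
E(\vp)=\int |d\vp|^2+|d\vp\wedge d\vp|^2,
\]
and a field of finite energy can be discontinuous. Pontrjagin \cite{P} classified the continuous maps on a closed oriented manifold $M$ by two invariants. The primary one lies in $H^2(M;\Z)$. The secondary one compares two maps with the same primary invariant and generalizes the Hopf invariant.

Auckly and Kapitanski \cite{AK} carried both invariants over to finite energy maps. They proved that $\vp$ and $\psi$ have the same primary invariant exactly when $\vp=\Phi\psi\Phi^{-1}$ for some $\Phi\in W^{1,2}(M,S^3)$. When $\psi$ is smooth, $\Phi$ can be chosen so that its pull-back commutes with $d$. The degree of $\Phi$ is then an integer, and a residue class of this integer is the secondary invariant. We reprove all of this in Theorems \ref{lift}, \ref{second} and \ref{R3}.

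The difficulty in \cite{AK} is the commutation with $d$. The derivative of $\Phi$ is in $L^2$, but its $2\times2$ minors are only known to be in $L^{3/2}$, so direct mollification fails. It is replaced there by specially designed approximations and a long search for cancellations. For $M=S^3$, Guerra, Lamy and Zemas \cite{GLZ1} have since given a concise proof of integrality, the shortest we know of. It rests on two substantial theorems. One is Bethuel's characterization of the strong $W^{1,2}$ limits of smooth maps \cite{Be}. The other is the commutation theorem for maps with minors in $L^{3/2}$ \cite{MQY,Ha}. We use neither, and we treat every $M$.

Our main observation is the following. Let $\theta$ be the standard contact form on $S^3$. Every $2$-form on $S^3$ can be written as
\[
f\,d\theta+\theta\wedge\gamma .
\]
For a suitable lift $u$ of $\vp$ through the Hopf map, $u^*\theta$ is in $W^{1,2}$. Each of the two terms therefore pulls back to a product with one factor in $W^{1,2}$, and the ordinary product rule applies. The decomposition is the one underlying Rumin's complex \cite{Ru}.

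The other steps are shortened as well. Local lifts come from one estimate in the radial gauge. A single Hodge decomposition on $M$ makes their transition functions smooth, so the primary invariant is an ordinary Chern class. No triangulations, boundary value problems or extension operators are needed. Finally, we express the secondary invariant by an integral of Whitehead type, whose additivity is an integration by parts.

The overall plan (lift, intertwine, apply the area formula) remains that of \cite{AK}. We quote only standard linear analysis, the area formula and the topology of smooth maps. The paper is organized as follows.

\tableofcontents

\section{Review}

Throughout, $M$ is a closed, connected, oriented Riemannian $3$-manifold, $\delta$ is the codifferential, and $s'$ is the exponent conjugate to $s$. Pull-backs and wedge products are taken pointwise almost everywhere, while $d$ and $\delta$ are taken in the sense of distributions.

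\subsection{Sobolev maps}

We write $\omega_{S^n}$ for the standard volume form of total volume one, and $\omega=\omega_{S^2}$.

\begin{definition}
A map $\vp$ from $M$ or $\R^3$ to $S^2$ is admissible if $d\vp\in L^p$ and $\vp^*\omega\in L^{p'}$ for some $p\in[2,3]$.
\end{definition}

Since $|\vp^*\omega|$ is a constant multiple of $|d\vp\wedge d\vp|$, the case $p=2$ is that of finite Faddeev energy, and the case $p=3$ is simply $d\vp\in L^3$. We will use the three-dimensional Sobolev embedding
\begin{equation}\label{sob}
W^{1,p'}_\loc\subset L^r_\loc\subset L^3_\loc,\qquad \frac1r+\frac1p=\frac23 .
\end{equation}

\begin{lemma}[Product rule]\label{prod}
Let $1<s<\infty$ and $1<t\le\infty$. Suppose that, locally, $\alpha\in W^{1,s}\cap L^t$, $\beta\in L^{s'}$ and $d\beta\in L^{t'}$. Then
\[
d(\alpha\wedge\beta)=d\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge d\beta .
\]
In particular, this holds if $\alpha\in W^{1,s}$ and $\beta\in L^{s'}$ is closed.
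\end{lemma}

\pf For smooth $\alpha$ this follows from the definition of $d\beta$. The mollifications of $\alpha$ converge in $W^{1,s}$. They also converge in $L^t$, or boundedly almost everywhere if $t=\infty$. So each term passes to the limit. \done

A smooth $1$-form on a compact manifold is a finite sum of forms $f\,dg$. Taking $s=2$ we get, for every $W^{1,2}$ map $\Gamma$ into such a manifold,
\begin{equation}\label{one}
d\,\Gamma^*\gamma=\Gamma^*d\gamma\qquad\text{for all smooth $1$-forms }\gamma .
\end{equation}

Two standard theorems will be quoted.

\smallskip
\noindent$\bullet$ \emph{Hodge decomposition} \cite{Sc}. For $1<s<\infty$, every $L^s$ form on $M$ equals $d\eta+\delta\eta'+H$, where $H$ is its harmonic part, $\eta,\eta'\in W^{1,s}$ and $\delta\eta=0$. The forms $\eta,\eta'$ are given by Green's operator, depend boundedly on the given form, and are smooth when it is. For a closed form, $\delta\eta'=0$.

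\smallskip
\noindent$\bullet$ \emph{Area formula} \cite[3.1.8, 3.2.5]{Fe}. Let $X=M$ or $\R^3$, and let $\Phi\in W^{1,1}_\loc(X,S^3)$ have $\Phi^*\omega_{S^3}\in L^1(X)$. Then there is an integer-valued $N\in L^1(S^3)$ such that $\int_X\Phi^*(h\,\omega_{S^3})=\int_{S^3}hN\omega_{S^3}$ for all smooth $h$.

\subsection{Quaternions and intertwining maps}

We regard $S^3$ as the unit quaternions, $S^2$ as the imaginary ones among them, and $S^1$ as the unit complex numbers. On $S^2$,
\begin{equation}\label{s2}
x^2=-1,\qquad x\,dx=-dx\,x,\qquad dx\wedge dx=8\pi\,x\,\omega .
\end{equation}
The Hopf map is $\sigma(q)=q\,\ii\,q^{-1}$, and the contact form is $\theta=-\frac1{2\pi}\langle q^{-1}dq,\ii\rangle$. Write $q^{-1}dq=e^1\ii+e^2{\bf j}+e^3{\bf k}$. Then $de^1=-2e^2\wedge e^3$, $d\sigma=2q(e^3{\bf j}-e^2{\bf k})q^{-1}$ and $\omega_{S^3}=\frac1{2\pi^2}e^1\wedge e^2\wedge e^3$. Hence
\begin{equation}\label{contact}
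d\theta=\sigma^*\omega,\qquad \theta\wedge d\theta=-\omega_{S^3}.
\end{equation}

Let $\vp,\psi$ be $W^{1,2}_\loc$ maps from some manifold to $S^2$. An \emph{intertwining map from $\psi$ to $\vp$} is a $W^{1,2}_\loc$ map $\Phi$ into $S^3$ with $\vp=\Phi\psi\Phi^{-1}$. To it we attach the real $1$-form
\[
a(\Phi)=-\frac1{2\pi}\langle\Phi^{-1}d\Phi,\psi\rangle ,
\]
and we call $\Phi$ \emph{gauge-fixed} if $\delta a(\Phi)=0$. A \emph{lift} of $\vp$ is an intertwining map $u$ from the constant $\ii$ to $\vp$. Thus $\vp=\sigma\circ u$ and $a(u)=u^*\theta$. (The lifts of \cite{AK} are the inverses of ours.) For $\lambda=s+t\ii\in S^1$ we put $\qq(\psi,\lambda)=s+t\psi$.

\begin{lemma}\label{alg}
Let $\Phi$ be an intertwining map from $\psi$ to $\vp$.
\begin{enumerate}
\item[(a)] If $\Psi$ is one from $\chi$ to $\psi$, then $a(\Phi\Psi)=a(\Phi)+a(\Psi)$. Also $a(\Phi^{-1})=-a(\Phi)$ and $|d\Phi|\le C(|a(\Phi)|+|d\vp|+|d\psi|)$.
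\item[(b)] The intertwining maps from $\psi$ to $\vp$ are the maps $\Phi\,\qq(\psi,\lambda)$ with $\lambda$ an $S^1$-valued $W^{1,2}_\loc$ map. The form $a(\qq(\psi,\lambda))$ equals $-\lambda^*\omega_{S^1}$. If this form is smooth, so is $\lambda$.
\item[(c)] If $\psi$ has a lift near every point, for instance if it is smooth, then $da(\Phi)=\vp^*\omega-\psi^*\omega$.
\end{enumerate}
\end{lemma}

\pf (a) The identities hold because conjugation preserves the inner product. For the bound, note that $\Phi^{-1}d\vp\,\Phi=d\psi+[\Phi^{-1}d\Phi,\psi]$ determines the part of $\Phi^{-1}d\Phi$ orthogonal to $\psi$.

(b) A unit quaternion $\Lambda$ commutes with $\psi$ exactly when $\Lambda=s+t\psi$, where $s={\rm Re}\,\Lambda$ and $t=\langle\Lambda,\psi\rangle$. As $d\psi$ and $\psi\,d\psi$ are orthogonal to $\psi$, we get $\langle\Lambda^{-1}d\Lambda,\psi\rangle=s\,dt-t\,ds=2\pi\lambda^*\omega_{S^1}$. This form is closed by (\ref{one}). So on a ball $\lambda^*\omega_{S^1}=df$ with $f\in W^{1,2}$, and $\lambda e^{-2\pi\ii f}$ is constant. If the form is smooth, so is $f$.

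(c) If $v$ lifts $\psi$, then $u=\Phi v$ lifts $\vp$ and $a(\Phi)=u^*\theta-v^*\theta$. Apply (\ref{one}) and (\ref{contact}). \done

\section{Local representations}

\subsection{The pull-back of the area form}

The next lemma is from \cite{AK}. We follow the proof in \cite{GLZ1}.

\begin{lemma}\label{closed}
If $\vp$ is admissible, then $d\vp^*\omega=0$.
\end{lemma}

\pf We have $4\pi\vp^*\omega=\vp^1d\vp^2\wedge d\vp^3+\text{cyclic}$. Each $d\vp^j\wedge d\vp^k$ is closed by (\ref{one}) and lies in $L^{p'}$ by (\ref{s2}). The product rule with $s=p$ gives $4\pi\,d\vp^*\omega=3\,d\vp^1\wedge d\vp^2\wedge d\vp^3$. This vanishes because $d\vp$ has rank at most two. \done

\subsection{Lifts on a ball}

We need the nonlinear Poincar\'e lemma of \cite{AK1}, and we include a short proof. The radial gauge is classical \cite{U}. Averaging over its center is the device used for the linear Poincar\'e lemma in \cite{IL}, and it also appears for connections in \cite[\S6.1]{YM}.

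\begin{lemma}\label{flat}
Let $A$ be an $L^2$ form of degree one with values in the imaginary quaternions, defined near the closure of a ball $B\subset\R^3$. If $dA=A\wedge A$, then $du=Au$ for some $u\in W^{1,2}(B,S^3)$.
\end{lemma}

\pf First let $A$ be smooth and arbitrary, and put $K=dA-A\wedge A$. Given $y\in B$, solve $du=Au$ along the rays from $y$, with $u(y)=1$. This gives a smooth map $u:B\to S^3$. The form $Z=u^{-1}(Au-du)$ satisfies $dZ-Z\wedge Z=u^{-1}Ku$. Both $Z$ and $Z\wedge Z$ vanish on contraction with the radial field $x-y$. So the homotopy formula of the usual Poincar\'e lemma reads
\[
Z_x(w)=\int_0^1t\,(u^{-1}Ku)_{(1-t)y+tx}(x-y,w)\,dt ,
\]
and therefore
\[
|du-Au|(x)\le C\int_0^1|K|\big((1-t)y+tx\big)\,dt .
\]
One of $t$ and $1-t$ is at least $\frac12$, so the integral of $|K|((1-t)y+tx)$ over $(x,y)\in B\times B$ is at most $8|B|\,\|K\|_{L^1(B)}$. Hence for some $y$,
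\begin{equation}\label{radial}
\|du-Au\|_{L^1(B)}\le C\|K\|_{L^1(B)},
\end{equation}
with $C$ depending only on $B$.

Now let $A$ be as in the statement, and apply (\ref{radial}) to its mollifications $A_\epsilon$. Here $K_\epsilon=(A\wedge A)_\epsilon-A_\epsilon\wedge A_\epsilon\to0$ in $L^1(B)$. The resulting maps $u_\epsilon$ are bounded in $W^{1,1}$, so a subsequence converges in $L^1$ and almost everywhere to a map $u:B\to S^3$. In the limit $du=Au$, which is in $L^2$. \done

\begin{proposition}\label{rep}
Let $\vp$ be a $W^{1,2}$ map into $S^2$ and $\xi$ a real $L^2$ form with $d\xi=\vp^*\omega$, both defined near the closure of a ball $B$. Then $\vp$ has a lift $u\in W^{1,2}(B,S^3)$ with $a(u)=\xi$.
\end{proposition}

\pf As in \cite{AK}, set $A=\frac12\vp\,d\vp-2\pi\vp\,\xi$. By the product rule and (\ref{s2}),
\[
dA=\tfrac12d\vp\wedge d\vp-2\pi\,d\vp\wedge\xi-2\pi\vp\,d\xi,\qquad
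A\wedge A=\tfrac14d\vp\wedge d\vp-2\pi\,d\vp\wedge\xi .
\]
So $dA-A\wedge A=2\pi\vp\,(\vp^*\omega-d\xi)=0$, and we can solve $du=Au$. Since $[A,\vp]=d\vp$, the map $u^{-1}\vp u$ has zero derivative. After multiplying $u$ on the right by a constant, we have $u^{-1}\vp u=\ii$. Finally, $a(u)=-\frac1{2\pi}\langle A,\vp\rangle=\xi$. \done

The $W^{1,2}$ maps on a ball that have lifts are also characterized, by the exactness of $\vp^*\omega$, in \cite{GLZ2}.

\subsection{Pull-back commutes with $d$}

We come to the main step. Let $\psi$ be a smooth map from a $3$-manifold $U$ to $S^2$. On $U\times S^3$ define
\[
\Theta=-\frac1{2\pi}\langle q^{-1}dq,\psi(x)\rangle .
\]
On each sphere $\{x\}\times S^3$ this form is a right translate of $\theta$, so
\begin{equation}\label{fiber}
\Theta\wedge d\Theta=-\omega_{S^3}\qquad\text{on }\{x\}\times S^3 .
\end{equation}
If $\Gamma(x)=(x,\Phi(x))$ is the graph of $\Phi:U\to S^3$, then $\Gamma^*\Theta=a(\Phi)$.

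\begin{proposition}\label{cart}
Let $2\le p\le3$. Suppose that $\Phi\in W^{1,p}_\loc(U,S^3)$ and $a(\Phi)\in W^{1,p'}_\loc$. Then for every smooth $2$-form $\beta$ on $U\times S^3$,
\[
\Gamma^*\beta\in L^{3/2}_\loc,\qquad d\,\Gamma^*\beta=\Gamma^*d\beta .
\]
Smooth $3$-forms pull back to $L^1_\loc$, and to $L^{3/2}_\loc$ if $p=2$.
\end{proposition}

\pf We work in a chart, drop the subscript ``loc'', and write $a=a(\Phi)$. Put $\kappa_0=\Theta$ and $\kappa_j=dx^j$ for $j=1,2,3$. These four forms are pointwise independent, and each $\Gamma^*\kappa_j$ lies in $W^{1,p'}\subset L^r$. Their common kernel is a field $V$ of $2$-planes, on which $d\Theta$ is nowhere zero by (\ref{fiber}). Choose the smooth function $f$ so that $\beta-f\,d\Theta$ vanishes on $V$. Then
\begin{equation}\label{split}
\beta=f\,d\Theta+\sum_{j=0}^3\kappa_j\wedge\gamma_j
\end{equation}
with smooth $1$-forms $\gamma_j$.

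By (\ref{one}), $\Gamma^*d\Theta=da\in L^{p'}\subset L^{3/2}$. Also $\Gamma^*\gamma_j\in L^p$. So (\ref{split}) and (\ref{sob}) show that every smooth $2$-form pulls back to $L^{3/2}$. In particular $d\,\Gamma^*\gamma_j=\Gamma^*d\gamma_j\in L^{3/2}$.

The product rule now applies to the pull-back of each term in (\ref{split}).
\begin{itemize}
\item In $(f\circ\Gamma)\,da$, the first factor is in $W^{1,p}$. The second is closed and in $L^{p'}$.
\item In $\Gamma^*\kappa_j\wedge\Gamma^*\gamma_j$, the first factor is in $W^{1,p'}\cap L^3$. The second is in $L^p$ and its differential is in $L^{3/2}$.
\end{itemize}
On each factor $d$ commutes with $\Gamma^*$, by the chain rule and (\ref{one}). Hence $d\,\Gamma^*\beta=\Gamma^*d\beta$.

Finally, by (\ref{fiber}) every $3$-form equals $g\,\Theta\wedge d\Theta+\sum_j dx^j\wedge\beta_j$ for some smooth function $g$ and $2$-forms $\beta_j$. The sum pulls back to $L^{3/2}$. The form $a\wedge da$ is in $L^3\cdot L^{3/2}\subset L^1$, and in $L^6\cdot L^2\subset L^{3/2}$ if $p=2$. \done

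\section{The primary invariant}

\subsection{Definition}

Let $\vp:M\to S^2$ be admissible. By Lemma \ref{closed}, the Hodge decomposition of $\vp^*\omega$ is
\[
\vp^*\omega=d\eta_\vp+H_\vp,\qquad \eta_\vp\in W^{1,p'},\quad \delta\eta_\vp=0,\quad H_\vp\text{ harmonic}.
\]
Call a local lift $u$ of $\vp$ \emph{regular} if $a(u)-\eta_\vp$ is smooth. Regular lifts exist near every point: write $H_\vp=d\zeta$ on a coordinate ball, with $\zeta$ smooth, and apply Proposition \ref{rep} to $\xi=\eta_\vp+\zeta$. By Lemma \ref{alg}, any two regular lifts differ by a \emph{smooth} $S^1$-valued factor. Thus regular lifts $u_j$ on an open cover $\{U_j\}$ have smooth transition functions $u_j^{-1}u_k$. These define a smooth principal circle bundle $P_\vp$ over $M$, whose isomorphism class does not depend on the $u_j$.

\begin{definition}
The primary invariant of $\vp$ is $\vp^*\mu_{S^2}=c_1(P_\vp)\in H^2(M;\Z)$. The sign of $c_1$ is fixed so that the Hopf bundle has the orientation class $\mu_{S^2}$.
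\end{definition}

If $\vp$ is smooth, so is $\eta_\vp$, and the regular lifts are just the smooth lifts. Then $P_\vp$ is the pull-back of the Hopf bundle, and $\vp^*\mu_{S^2}$ has its usual meaning.

\begin{remark}\rm
This is the invariant of \cite{AK}. There one takes arbitrary local lifts, writes $u_j^{-1}u_k=e^{2\pi\ii\vartheta_{jk}}$, and forms the \v Cech cocycle $\vartheta_{jk}+\vartheta_{kl}+\vartheta_{lj}$. For regular lifts this cocycle represents $c_1(P_\vp)$. After refining the cover, any other lifts have the form $u_je^{2\pi\ii f_j}$ with $f_j\in W^{1,2}$, by the proof of Lemma \ref{alg}(b). This adds $f_k-f_j$ to $\vartheta_{jk}$ and leaves the cocycle unchanged. In particular, the invariant does not depend on the metric.
\end{remark}

\subsection{Global intertwining maps}

\begin{theorem}\label{lift}
Let $\vp,\psi:M\to S^2$ be admissible.
\begin{enumerate}
\item[(a)] An intertwining map $\Phi\in W^{1,2}(M,S^3)$ from $\psi$ to $\vp$ exists if and only if $\vp^*\mu_{S^2}=\psi^*\mu_{S^2}$. It can then be taken gauge-fixed. Every $\vp$ has the same primary invariant as some smooth map.
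\item[(b)] Any two intertwining maps satisfy $\Phi_2=\Phi_1\qq(\psi,\lambda)$ for some $\lambda\in W^{1,2}(M,S^1)$. If both are gauge-fixed, then $\lambda^*\omega_{S^1}$ is harmonic and $\lambda$ is smooth.
\item[(c)] If $\psi$ is smooth, every gauge-fixed $\Phi$ is cartesian. That is, $\Phi^*\omega_{S^3}\in L^1$, and $\Phi^*\beta\in L^{3/2}$ and $d\,\Phi^*\beta=\Phi^*d\beta$ for all smooth $2$-forms $\beta$ on $S^3$. If $\vp$ has finite Faddeev energy, then $\Phi^*\omega_{S^3}\in L^{3/2}$.
\end{enumerate}
\end{theorem}

Part (c) covers the forms $\langle f,q^{-1}dq\wedge q^{-1}dq\rangle$ used in \cite{AK}. It also gives $(\Phi^{-1}d\Phi)^{\wedge2}\in L^{3/2}$, and ${\rm Re}\,(\Phi^{-1}d\Phi)^{\wedge3}$ is just $-12\pi^2\Phi^*\omega_{S^3}$.

\medskip
\pf (a) Take regular lifts $u_j$ of $\vp$ and $v_j$ of $\psi$ on a common finite cover. The formula
\begin{equation}\label{glue}
\Phi=u_j\lambda_jv_j^{-1}\qquad\text{on }U_j
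\end{equation}
matches intertwining maps $\Phi$ with families of $S^1$-valued $W^{1,2}_\loc$ maps $\lambda_j$ such that $(u_j^{-1}u_k)\lambda_k=\lambda_j(v_j^{-1}v_k)$. A smooth family of this kind is the same as an isomorphism $P_\psi\to P_\vp$. Circle bundles are classified by $c_1$, so equality of the primary invariants gives an intertwining map.

Conversely, let $\Phi$ be any intertwining map. By the Hodge decomposition, there is an $f\in W^{1,2}$ such that $a(\Phi)-df$ is coclosed. Replacing $\Phi$ by $\Phi\,\qq(\psi,e^{2\pi\ii f})$ makes it gauge-fixed. Now write
\begin{equation}\label{aform}
a(\Phi)=\eta_\vp-\eta_\psi+b .
\end{equation}
Then $\delta b=0$, and $db=H_\vp-H_\psi$ by Lemma \ref{alg}(c). So $\Delta b=0$, and $b$ is a smooth harmonic form. It follows that
\[
a(\lambda_j)=b-\big(a(u_j)-\eta_\vp\big)+\big(a(v_j)-\eta_\psi\big)
\]
is smooth. Hence the $\lambda_j$ are smooth and $P_\vp\cong P_\psi$.

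For the last claim, every class in $H^2(M;\Z)$ is induced by a map into ${\mathbb C}P^\infty$. Such a map deforms to a smooth map into the $3$-skeleton, which is $S^2$.

(b) Apply Lemma \ref{alg}. If both maps are gauge-fixed, the closed form $\lambda^*\omega_{S^1}=a(\Phi_1)-a(\Phi_2)$ is also coclosed.

(c) By (\ref{aform}), $a(\Phi)\in W^{1,p'}\subset L^3$. By Lemma \ref{alg}(a), $\Phi\in W^{1,p}$. Apply Proposition \ref{cart}. \done

The proof has two by-products. The form $a(\Phi)$ of a gauge-fixed map always lies in $W^{1,3/2}$, by (\ref{aform}). And a gauge-fixed intertwining map between smooth maps is smooth, by (\ref{glue}).

\section{Integrality of the degree}

Put $\deg\Phi=\int\Phi^*\omega_{S^3}$. The following criterion goes back to Esteban and M\"uller \cite{EM} and is also the one used in \cite{AK}.

\begin{lemma}\label{int}
Let $\Phi$ be as in the area formula. If $\int_X\Phi^*d\beta=0$ for all smooth $2$-forms $\beta$ on $S^3$, then $\deg\Phi\in\Z$.
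\end{lemma}

\pf If $h$ is smooth with mean zero, then $h\,\omega_{S^3}$ is exact, so $\int hN\omega_{S^3}=0$. Thus the integer-valued function $N$ is constant, and its value is $\deg\Phi$. \done

\subsection{The secondary invariant}

Let $\vp,\psi:M\to S^2$ be admissible maps with the same primary invariant. The \emph{divisibility} of this class is the integer $m\ge0$ defined by
\[
\big(H^1(M;\Z)\cup\vp^*\mu_{S^2}\big)[M]=m\Z .
\]
For a gauge-fixed $\Phi$ from $\psi$ to $\vp$, set
\[
D(\Phi)=-\int_Ma(\Phi)\wedge(\vp^*\omega+\psi^*\omega).
\]
The integral converges because $a(\Phi)\in W^{1,3/2}\subset L^3$. It is a relative form of Whitehead's integral \cite{W}, familiar as a difference of abelian Chern-Simons functionals.

\begin{theorem}\label{second}
Let $\vp$, $\psi$ and $m$ be as above.
\begin{enumerate}
\item[(a)] If $\psi$ is smooth and $\Phi$ is gauge-fixed, then $\deg\Phi$ is an integer and equals $D(\Phi)$.
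\item[(b)] In general, the values of $D$ on the gauge-fixed maps from $\psi$ to $\vp$ form exactly one residue class $\Upsilon(\vp,\psi)\in\Z/2m\Z$, and $\Upsilon(\vp,\chi)=\Upsilon(\vp,\psi)+\Upsilon(\psi,\chi)$. For any smooth $\chi$ with the same primary invariant, and any gauge-fixed $\Phi_1,\Phi_2$ from $\chi$ to $\vp,\psi$ respectively,
\begin{equation}\label{ups}
\Upsilon(\vp,\psi)=\deg\Phi_1-\deg\Phi_2\pmod{2m}.
\end{equation}
\item[(c)] Every admissible $\vp$ has a smooth map $\psi$ with the same primary invariant and $\Upsilon(\vp,\psi)=0$. Two smooth maps are related in this way if and only if they are homotopic.
\end{enumerate}
\end{theorem}

Formula (\ref{ups}) is the definition of the secondary invariant in \cite{AK}. So (b) shows that this invariant is independent of all choices.

\medskip
\pf (a) As in Theorem \ref{lift}(c), Proposition \ref{cart} applies to the graph $\Gamma$ of $\Phi$. Hence $\int_M\Gamma^*d\beta=0$ for all smooth $2$-forms $\beta$ on $M\times S^3$. By Lemma \ref{int}, $\deg\Phi\in\Z$.

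On $M\times S^3$ put $\tilde\vp(x,q)=q\psi(x)q^{-1}$. The map $(x,q)\mapsto q$ intertwines $\psi$ with $\tilde\vp$, so $d\Theta=\tilde\vp^*\omega-\psi^*\omega$ by Lemma \ref{alg}(c). Since $\omega\wedge\omega=0$, the smooth form
\[
\Omega=\omega_{S^3}+\Theta\wedge(\tilde\vp^*\omega+\psi^*\omega)
\]
is closed. It restricts to zero on $M\times\{1\}$, and on $\{x\}\times S^3$ by (\ref{fiber}). These two cycles span $H_3(M\times S^3;\R)$, so $\Omega$ is exact. Therefore $0=\int_M\Gamma^*\Omega=\deg\Phi-D(\Phi)$.

(b) Products and inverses of gauge-fixed maps are gauge-fixed. Let $\Phi$ go from $\psi$ to $\vp$ and $\Psi$ from an admissible $\chi$ to $\psi$, both gauge-fixed. By Lemma \ref{alg},
\[
D(\Phi\Psi)-D(\Phi)-D(\Psi)=\int_Ma(\Phi)\wedge da(\Psi)-a(\Psi)\wedge da(\Phi)=0 .
\]
The last equality is Stokes' theorem, which extends by density to forms in $W^{1,3/2}\subset L^3$. Thus $D$ is additive.

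Now take $\chi$ smooth and $\Phi_2$ gauge-fixed from $\chi$ to $\psi$. Every gauge-fixed map from $\psi$ to $\vp$ equals $\Phi_1\Phi_2^{-1}$ with $\Phi_1$ gauge-fixed from $\chi$ to $\vp$, and
\[
D(\Phi_1\Phi_2^{-1})=\deg\Phi_1-\deg\Phi_2\in\Z
\]
by (a). The other choices of $\Phi_1$ are the maps $\Phi_1\qq(\chi,\lambda)$ with $\lambda^*\omega_{S^1}$ harmonic. Such a change adds
\[
D(\qq(\chi,\lambda))=2\int_M\lambda^*\omega_{S^1}\wedge\chi^*\omega=2\big(\lambda^*\mu_{S^1}\cup\chi^*\mu_{S^2}\big)[M].
\]
Every class in $H^1(M;\Z)$ is $\lambda^*\mu_{S^1}$ for such a $\lambda$, so these numbers fill out $2m\Z$. The additivity of $\Upsilon$ follows from that of $D$.

(c) Gauge-fixing a smooth intertwining map multiplies it by $\qq(\cdot,e^{2\pi\ii f})$ with $f$ smooth, and this preserves its degree. Let $\Phi$ be gauge-fixed from a smooth $\chi$ to $\vp$, and choose a smooth $\Psi:M\to S^3$ of degree $\deg\Phi$. By (\ref{ups}), the smooth map $\psi=\Psi\chi\Psi^{-1}$ has $\Upsilon(\vp,\psi)=0$.

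The rest is the smooth argument of \cite{AK2}. If $\vp$ and $\psi$ are smooth and $\Upsilon(\vp,\psi)=0$, there is a gauge-fixed, hence smooth, $\Phi$ of degree zero with $\vp=\Phi\psi\Phi^{-1}$. By Hopf's degree theorem $\Phi$ is homotopic to $1$, so $\vp$ is homotopic to $\psi$. Conversely, let $\vp_t$ be a smooth homotopy from $\psi$ to $\vp$. The solutions $q\in S^3$ of $\vp_t(x)=q\psi(x)q^{-1}$ form a circle bundle over $M\times[0,1]$. Its section $q=1$ over $t=0$ extends to $t=1$, and gives a smooth intertwining map of degree zero. \done

\begin{remark}\rm
If $\vp^*\mu_{S^2}=0$, take $\psi=\ii$ and a gauge-fixed lift $u$. Then $da(u)=\vp^*\omega$, and the Hopf invariant $\int_Ma(u)\wedge da(u)=-\deg u$ is an integer. By Stokes' theorem, any other $W^{1,3/2}$ primitive of $\vp^*\omega$ gives the same value.
\end{remark}

\subsection{Maps on $\R^3$}

\begin{theorem}\label{R3}
An admissible map $\vp:\R^3\to S^2$ has a gauge-fixed lift $u$ with $du\in L^p$, unique up to a constant factor in $S^1$. The form $u^*\omega_{S^3}$ is in $L^1$, and also in $L^{3/2}$ if $p=2$. For every smooth $2$-form $\beta$ on $S^3$ we have $d\,u^*\beta=u^*d\beta$ and $\int_{\R^3}u^*d\beta=0$. Moreover $da(u)=\vp^*\omega$, and
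\[
{\rm Hopf}(\vp)=\int_{\R^3}a(u)\wedge da(u)=-\deg u\in\Z .
\]
\end{theorem}

\pf The closed form $F=\vp^*\omega$ lies in $L^s$ for $p/2\le s\le p'$. This range contains $3/2$ and $3p/(p+3)$. Let $\eta=\delta\Delta^{-1}F$ be the Biot-Savart potential of $F$, so that $d\eta=F$ and $\delta\eta=0$. The Hardy-Littlewood-Sobolev and Calder\'on-Zygmund inequalities \cite{St} give $\eta\in L^p\cap L^r\subset L^3$ and $\nabla\eta\in L^{p'}$.

On each ball, Proposition \ref{rep} gives a lift with $a(u)=\eta$. It is unique up to a constant factor by Lemma \ref{alg}(b), so these lifts combine to a lift on $\R^3$. By Lemma \ref{alg}(a), $du\in L^p$. If $v$ is another gauge-fixed lift with $dv\in L^p$, then $a(v)-a(u)$ is a harmonic form in $L^p(\R^3)$. It therefore vanishes, and $u^{-1}v$ is constant.

By (\ref{contact}), $u^*\omega_{S^3}=-\eta\wedge F$, which has the stated integrability. Proposition \ref{cart} with $\psi=\ii$ gives $d\,u^*\beta=u^*d\beta$. Writing $\beta=f\,d\theta+\theta\wedge\gamma$, we see that $|u^*\beta|\le C(|F|+|\eta|\,|du|)$, which is in $L^{3/2}(\R^3)$. Let $\rho$ be a cut-off function equal to $1$ on the unit ball, and put $\rho_R(x)=\rho(x/R)$. The norm $\|d\rho_R\|_{L^3}$ does not depend on $R$, so
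\[
\Big|\int\rho_R\,u^*d\beta\Big|=\Big|\int d\rho_R\wedge u^*\beta\Big|\le C\|u^*\beta\|_{L^{3/2}(|x|>R)}\longrightarrow0
\]
as $R\to\infty$. Thus $\int u^*d\beta=0$, and Lemma \ref{int} finishes the proof. \done

\section{Conclusion and applications}

The invariants of admissible maps take exactly the values they take on smooth maps, and on smooth maps they determine the homotopy class. The integral $D$ also gives a quick proof of the existence theorem of \cite{AK2}, in the form it takes in \cite{AK}.

\begin{proposition}
Let $\vp:M\to S^2$ have finite energy. Then $E$ attains its minimum among the finite energy maps $\psi$ with $\psi^*\mu_{S^2}=\vp^*\mu_{S^2}$ and $\Upsilon(\psi,\vp)=0$.
\end{proposition}

\pf By Theorem \ref{second} we may assume that $\vp$ is smooth. Let $\psi_n$ be a minimizing sequence, and let $\Phi_n$ be gauge-fixed from $\vp$ to $\psi_n$. Multiplication by $\qq(\vp,\lambda)$ can shift the term $b$ in (\ref{aform}) by any harmonic form with integer periods, so we may keep this term bounded. Then $a(\Phi_n)$ is bounded in $W^{1,2}$, and so is $\Phi_n$ by Lemma \ref{alg}(a).

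Along a subsequence, $\psi_n\to\psi$ and $\Phi_n\to\Phi$ weakly in $W^{1,2}$ and almost everywhere. Hence $a(\Phi_n)\to a(\Phi)$ weakly in $W^{1,2}$ and strongly in $L^2$, and $\Phi$ is gauge-fixed from $\vp$ to $\psi$. By Lemma \ref{alg}(c), $\psi_n^*\omega\to\psi^*\omega$ weakly in $L^2$. Therefore $E(\psi)\le\liminf E(\psi_n)$ and $D(\Phi)=\lim D(\Phi_n)\in2m\Z$. By Theorems \ref{lift} and \ref{second}, $\psi$ is in the required class. \done

\begin{thebibliography}{99}

\bibitem{AK1} D. Auckly and L. Kapitanski, Holonomy and Skyrme's model, \emph{Comm. Math. Phys.} 240 (2003), 97--122.

\bibitem{AK2} D. Auckly and L. Kapitanski, Analysis of $S^2$-valued maps and Faddeev's model, \emph{Comm. Math. Phys.} 256 (2005), 611--620; arXiv:math-ph/0403025.

\bibitem{AK} D. Auckly and L. Kapitanski, The Pontrjagin-Hopf invariants for Sobolev maps, \emph{Commun. Contemp. Math.} 12 (2010), 121--181; arXiv:0711.0546.

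\bibitem{Be} F. Bethuel, A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 269--286.

\bibitem{EM} M. Esteban and S. M\"uller, Sobolev maps with integer degree and applications to Skyrme's problem, \emph{Proc. Roy. Soc. London A} 436 (1992), 197--201.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GLZ1} A. Guerra, X. Lamy and K. Zemas, Global minimality of the Hopf map in the Faddeev-Skyrme model with large coupling constant, arXiv:2507.10686.

\bibitem{GLZ2} A. Guerra, X. Lamy and K. Zemas, Some lifting and approximation properties for maps in $W^{1,2}(B^3;S^2)$, preprint.

\bibitem{Ha} C. Hamburger, Some properties of the degree for a class of Sobolev maps, \emph{Proc. Roy. Soc. London A} 455 (1999), 2331--2349.

\bibitem{IL} T. Iwaniec and A. Lutoborski, Integral estimates for null Lagrangians, \emph{Arch. Rational Mech. Anal.} 125 (1993), 25--79.

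\bibitem{MQY} S. M\"uller, T. Qi and B. S. Yan, On a new class of elastic deformations not allowing for cavitation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 217--243.

\bibitem{P} L. Pontrjagin, A classification of mappings of the three-dimensional complex into the two-dimensional sphere, \emph{Mat. Sbornik} 9 (1941), 331--363.

\bibitem{Ru} M. Rumin, Formes diff\'erentielles sur les vari\'et\'es de contact, \emph{J. Differential Geom.} 39 (1994), 281--330.

\bibitem{Sc} C. Scott, $L^p$ theory of differential forms on manifolds, \emph{Trans. Amer. Math. Soc.} 347 (1995), 2075--2096.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{U} K. Uhlenbeck, Removable singularities in Yang-Mills fields, \emph{Comm. Math. Phys.} 83 (1982), 11--29.

\bibitem{W} J. H. C. Whitehead, An expression of Hopf's invariant as an integral, \emph{Proc. Nat. Acad. Sci. USA} 33 (1947), 117--123.

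\bibitem{YM} Smooth approximations of the Yang-Mills flow in higher dimensions, preprint, arXiv:2612.47847.

\end{thebibliography}

\end{document}
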